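\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
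\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[Identifiability for anisotropic Brownian motions]{Identifiability of mean and covariance for anisotropic Brownian motions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Developing a Euclidean Brownian motion with covariance $\Sigma$ from a point $x$ of a Riemannian manifold gives a distribution that serves in geometric statistics as the normal distribution with mean $x$ and covariance $\Sigma$. We ask whether this distribution determines $x$ and $\Sigma$. We prove that it always does on simply connected symmetric spaces of nonpositive curvature, and that it does for almost every $\Sigma$ on all simply connected symmetric spaces. On general manifolds it does not. We construct smooth, almost flat metrics on tori for which an anisotropic normal distribution equals an isotropic one with any prescribed mean, or is exactly uniform. We also show that, among simply connected symmetric spaces, the estimator based on most probable paths exists only on Euclidean spaces and spheres.
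\end{abstract}

\maketitle

\section{Introduction}
Stochastic development transfers a Euclidean Brownian motion with covariance $\Sigma$ to a Riemannian manifold $M$ by carrying $\Sigma$ along the path with parallel transport. If the process starts at $x$, its law at time one is denoted $\calN(x,\Sigma)$. These laws were proposed in \cite{Som15,SoSv17} as normal distributions for manifold valued data, with $x$ as the mean and $\Sigma$ as the covariance. This interpretation, and every method for fitting the model, presupposes that the law determines the pair $(x,\Sigma)$. On a curved space this is far from evident. The process is Markov only together with its frame, the frame is not observed, the generators for different covariances do not commute, and the data come from a single time.

In this paper, we show that the answer depends on the geometry. On simply connected symmetric spaces of nonpositive curvature, such as hyperbolic spaces and positive definite matrices with the affine invariant metric, every pair $(x,\Sigma)$ is determined by its law (Theorem~\ref{th:Nonpositive}). On arbitrary simply connected symmetric spaces, including spheres and the shape spaces of planar landmarks, almost every pair is (Theorem~\ref{th:Symmetric}). No such statement holds for all parameters on all manifolds. In every dimension $d\geq 3$, we find smooth metrics on the torus for which an anisotropic normal distribution coincides with an isotropic one centered at any point we like, and others for which it is exactly uniform (Theorem~\ref{th:Torus}). Where the parameters are determined, they can be estimated consistently. This cannot in general be done by minimizing the objective built from most probable paths. We prove that this objective is unbounded below, for every sample, on all simply connected symmetric spaces other than Euclidean spaces and spheres (Theorem~\ref{th:MPP}).

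We do not know whether the exceptional null set in Theorem~\ref{th:Symmetric} is empty for compact spaces other than $S^2$, and we do not treat generic metrics. The counterexamples need a large covariance, and this is unavoidable by Proposition~\ref{prop:Small}.

\subsection{Background}
Estimation of $(x,\Sigma)$ by maximum likelihood, and its approximation by lengths of most probable paths, goes back to \cite{Som15,SoSv17} and underlies the principal component analysis of \cite{Som19}. Grong and Sommer \cite{GrSo21} derived the equations for these paths and turned them into algorithms for mean and covariance. They later extended the paths to more general developed processes \cite{GrSo22}. The isotropic case leads to diffusion means \cite{EHHS23}. We are not aware of earlier identifiability results for anisotropic distributions on curved spaces. The closest question we know of is whether a Gaussian measure on a Lie group determines its convolution semigroup, which was answered for simply connected nilpotent groups by Baldi \cite{Bal85} in step two and by Pap \cite{Pap94} in general. There the whole group element is observed.

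Several of our tools come from other fields. The equation for exponential moments in Section~\ref{sec:Nonpositive} is of the type used for moment Lyapunov exponents \cite{AOP86}. Its logarithmic limit is a weak KAM solution \cite{Fat97,Fat98}, as in the vanishing viscosity problem of \cite{AIPS05}. Comparing tangent spaces to obtain generic uniqueness, as we do in Section~\ref{sec:Symmetric}, is familiar from secant varieties \cite{ChCi02}.

\subsection{Outline}
Section~\ref{sec:Normal} defines the model, treats small covariances and fixes notation for symmetric spaces. We study nonpositive curvature in Section~\ref{sec:Nonpositive} and general symmetric spaces in Section~\ref{sec:Symmetric}. Section~\ref{sec:Torus} contains the counterexamples, with the analytic estimates deferred to Appendix~\ref{sec:Resolvent}. Estimators are discussed in Section~\ref{sec:Estimators}.

\section{Anisotropic normal distributions and their parameters} \label{sec:Normal}
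We recall the construction of the distributions and collect the facts about symmetric spaces that will be needed.

\subsection{Stochastic development and identifiability}
Let $(M,g)$ be a connected Riemannian manifold of dimension $d \geq 2$, closed or symmetric unless otherwise stated. The parameter space $\Theta=\Sym^+TM$ consists of pairs $\theta=(x,\Sigma)$, where $\Sigma$ is a positive definite symmetric endomorphism of $T_xM$. Let $\pi:OM\to M$ be the orthonormal frame bundle. For $a\in\R^d$, let $H_a$ be the horizontal vector field that at a frame $f$ projects to $f(a)$, and write $H_i=H_{e_i}$. Choose a frame at $x$ and use it to view $\Sigma$ as a matrix. Let $U_t$ be the diffusion on $OM$ that starts at this frame and has generator
\begin{equation} \label{eq:L}
L=\frac12\sum_{i,j=1}^d\Sigma_{ij}H_iH_j .
\end{equation}
The \emph{anisotropic Brownian motion} is $X_t=\pi(U_t)$, and $\calN(x,\Sigma)$ is the law of $X_1$. This law does not depend on the choice of frame, and $X_t$ has law $\calN(x,t\Sigma)$.

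\begin{definition}
A parameter $\theta\in\Theta$ is \emph{identifiable} if $\calN(\theta')\neq\calN(\theta)$ for every other $\theta'\in\Theta$.
\end{definition}

\begin{remark}[Isotropic and flat comparison] \label{re:Flat}
Two isotropic parameters on a closed manifold never have the same law. Indeed, if $\calN(x,t\id)=\calN(x',t'\id)$ with $t\leq t'$, then injectivity of the heat semigroup gives $\delta_x=\calN(x',(t'-t)\id)$. On a flat torus every parameter is identifiable, as one sees from the Fourier coefficients $e^{-i\langle\xi,x\rangle-\langle\Sigma\xi,\xi\rangle/2}$.
\end{remark}

\subsection{Small covariance}
The following observation is elementary.

\begin{proposition} \label{prop:Small}
Let $M$ be closed, let $\iota:M\to\R^k$ be a smooth embedding, and write $m(\theta)=(\E\iota(X_1),\Cov\iota(X_1))$. There is an $\ve>0$ such that, if $\|\Sigma\|<\ve$ and $m(x,\Sigma)=m(\theta')$, then $\theta'=(x,\Sigma)$.
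\end{proposition}

\begin{proof}
By Duhamel's formula, $m$ extends to a $C^1$ map on the bundle of positive semidefinite endomorphisms, with
$$m(x,\Sigma)=\big(\iota(x)+O(\|\Sigma\|),\ d\iota\,\Sigma\,d\iota^\dagger+O(\|\Sigma\|^2)\big).$$
It is injective on the zero section and has injective differential there. Since the fibers are convex, it is injective on $\{\|\Sigma\|\leq\ve_0\}$ for some $\ve_0>0$. By compactness, $\tr\Cov\iota(X_1)\geq\kappa>0$ when $\|\Sigma\|=\ve_0$. If $\|\Sigma\|>\ve_0$, we condition on $U_{1-t}$ with $t=\ve_0/\|\Sigma\|$, and the law of total variance gives the same bound. Now choose $\ve \leq \ve_0$ so that $\tr\Cov\iota(X_1)<\kappa$ for $\|\Sigma\|<\ve$.
\end{proof}

\subsection{Symmetric spaces}
We refer to \cite{Hel78} for the following facts. A simply connected symmetric space is a product of a Euclidean space and irreducible factors of compact or noncompact type. Write it as $M=G/K$, where $G$ is generated by the transvections and $K$ is the stabilizer of a point $o$. Then $\fg=\fk\oplus\fp$ with $\fp=T_oM$ and $\fk=[\fp,\fp]$, and the curvature is $R(a,b)c=-[[a,b],c]$. The group $G$ is the bundle of frames obtained from a frame at $o$ by parallel transport, and $H_a$ is the left invariant vector field of $a\in\fp$. The geodesic symmetry $s_x$ at $x$ fixes the parameter $(x,\Sigma)$, and hence preserves $\calN(x,\Sigma)$.

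A regular vector $\eta\in\fp$ lies in a unique maximal abelian subspace $\fa$. The orbit $K\eta$ is a closed connected submanifold of $\fp$. Its tangent space at $\eta$ is $\fa^\perp=\bigoplus\fp_\alpha$, the sum being over the roots with $\alpha(\eta)>0$. The regular orbits are parametrized by an open Weyl chamber. Let $A(\eta)$ be the endomorphism of $\fp$ that is zero on $\fa$ and equals $\alpha(\eta)$ on $\fp_\alpha$. Then $R(\cdot,\eta)\eta=\pm A(\eta)^2$, with the plus sign on compact factors and the minus sign on noncompact ones. The second fundamental form of the orbit is
\begin{equation} \label{eq:II}
\langle\II(v,v),n\rangle=-\sum_\alpha\frac{\alpha(n)}{\alpha(\eta)}|v_\alpha|^2,\qquad v\in\fa^\perp,\quad n\in\fa .
\end{equation}

\section{Symmetric spaces of nonpositive curvature} \label{sec:Nonpositive}
In nonpositive curvature, the covariance can be read off from the tails of the distribution.

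\begin{theorem} \label{th:Nonpositive}
On a simply connected symmetric space of nonpositive sectional curvature, every parameter $(x,\Sigma)$ is identifiable.
\end{theorem}

We prepare for the proof with two lemmas, in which the mean is $o$.

\subsection{Exponential moments and weak KAM solutions}
Fix a regular orbit $\calO\subset\fp$. For $\eta\in\calO$, let
$$\beta_\eta(y)=|\eta|\lim_{r\to\infty}\big(d_g(y,\exp_o(-r\eta/|\eta|))-r\big)$$
be the Busemann function with value $0$ and gradient $\eta$ at $o$. It is smooth, and by the Jacobi equation its Hessian is the nonnegative square root of $-R(\cdot,\nabla\beta_\eta)\nabla\beta_\eta$. If $\zeta:G\to\fp$ denotes the gradient written in the frame, we thus have
$$H_a\beta_\eta=\langle\zeta,a\rangle,\qquad H_a\zeta=A(\zeta)a .$$
In particular, $\zeta$ takes values in $\calO$. The vector fields $Y_i(\eta)=A(\eta)e_i$ span the tangent bundle of $\calO$. By It\^o's formula, the exponential moments
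$$\phi_\ell(t,\eta)=\E\,e^{\ell\beta_\eta(X_t)},\qquad \ell\geq1,$$
solve the uniformly parabolic equation
\begin{equation} \label{eq:phi}
\partial_t\phi_\ell=\frac12\sum_{i,j=1}^d\Sigma_{ij}(Y_i+\ell\eta_i)(Y_j+\ell\eta_j)\phi_\ell,\qquad\phi_\ell(0,\cdot)=1,
\end{equation}
on $\calO$. The function $\phi_\ell(1,\cdot)$ depends only on $\calN(o,\Sigma)$.

For $p\in T_\eta\calO$, define
$$\calH(\eta,p)=\tfrac12\big\langle\Sigma(\eta+A(\eta)p),\eta+A(\eta)p\big\rangle,\qquad c=\max_{\eta\in\calO}\calH(\eta,0).$$
Let $\calL$ be the Legendre transform of $\calH-c$, and define the Lax--Oleinik semigroup
$$\calS_\tau f(\eta)=\max_{\gamma(0)=\eta}\left(f(\gamma(\tau))-\int_0^\tau\calL(\gamma,\dot\gamma)\,dt\right).$$
We have $\calL(\eta,\cdot)\geq c-\calH(\eta,0)\geq0$. At a maximizer $\eta$ of $\calH(\cdot,0)$, the vector $\Sigma\eta$ is normal to $\calO$, so $\partial_p\calH(\eta,0)=0$ and $\calL(\eta,0)=0$. Hence $\max\calS_\tau0=0$ for all $\tau$, which says that $c$ is the critical value of $\calH$.

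Since $\calH$ is strictly convex and quadratic in $p$, weak KAM theory \cite{Fat97,Fat98} gives the following. The semigroup $\calS_\tau$ is the solution operator for viscosity solutions of $\partial_\tau u=\calH(\eta,\nabla u)-c$. It commutes with adding constants and does not increase uniform distances. For every continuous $f$, the functions $\calS_\tau f$ converge uniformly to a fixed point as $\tau\to\infty$. A fixed point $b$ is Lipschitz and satisfies $\calH(\eta,\nabla b)=c$ almost everywhere, and its maximizing curves are projections of Hamiltonian trajectories in $\{\calH=c\}$.

\begin{lemma} \label{lemma:KAM}
Let $m_\ell(t)=\log\max_\eta\phi_\ell(t,\eta)$. Then $\ell^{-2}m_\ell(1)\to c$ as $\ell \to \infty$. The functions $b_\ell=\ell^{-1}(\log\phi_\ell(1,\cdot)-m_\ell(1))$ are uniformly Lipschitz, and each of their subsequential limits is a fixed point of $\calS_\tau$.
\end{lemma}

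\begin{proof}
The function $\partial_t\phi_\ell$ solves the equation in \eqref{eq:phi} with initial value $O(\ell^2)$, so $|\partial_t\phi_\ell|\leq C\ell^2\phi_\ell$ by comparison. At each fixed time, $\phi_\ell$ therefore solves an elliptic equation whose coefficients are bounded after rescaling balls of radius $1/\ell$ to unit size. Harnack's inequality and the interior gradient estimate give $|\nabla\phi_\ell|\leq C\ell\phi_\ell$.

For any times $t_\ell\geq0$, the functions
$$u_\ell(\tau,\eta)=\ell^{-1}\big(\log\phi_\ell(t_\ell+\tau/\ell,\eta)-m_\ell(t_\ell)\big)-c\tau$$
are thus uniformly Lipschitz. They satisfy
$$\partial_\tau u_\ell=\calH(\eta,\nabla u_\ell)-c+\frac1{2\ell}\sum_{i,j}\Sigma_{ij}Y_i(Y_ju_\ell+\eta_j).$$
Every subsequential limit $u$ is a viscosity solution of the limit equation, so $u(\tau_0+\tau)=\calS_\tau u(\tau_0)$. Since $\max\calS_\tau0=0$ and the oscillation of $u(\tau_0)$ is bounded, we get $|u|\leq C$, with $C$ independent of $\tau$ and of the times $t_\ell$.

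For fixed $\tau$ and large $\ell$, it follows that $m_\ell$ increases by $\ell(c\tau+O(1))$ on every interval of length $\tau/\ell$. Summing over $[0,1]$ and letting first $\ell$ and then $\tau$ tend to infinity proves the first claim.

For the last claim, take $t_\ell=1$. Then $u$ is defined for all $\tau\in\R$, and the limit of $b_\ell$ is $b=\calS_\tau u(-\tau)$, where the functions $u(-\tau)$ lie in a compact subset of $C(\calO)$. As $\calS_\tau$ does not increase distances, its convergence to fixed points is uniform on this set. Hence $b$ is a uniform limit of fixed points, and so it is a fixed point.
\end{proof}

\subsection{The weak KAM solution near its maximum}
The constant $c$ carries only part of the information about $\Sigma$. The rest is in the second order behavior of $b$.

\begin{lemma} \label{lemma:Riccati}
Let $b$ be a fixed point of $\calS_\tau$ with $\max b=b(\eta_0)=0$, and write $V=T_{\eta_0}\calO$. Then $\eta_0$ maximizes $\langle\Sigma\eta,\eta\rangle$ on $\calO$. Furthermore, the function $b$ and the vector $\Sigma\eta_0$ together determine the restriction of the quadratic form $\Sigma$ to $V$.
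\end{lemma}

\begin{proof}
Since $b\leq0\leq\calL$, the Lagrangian vanishes along a maximizing curve from $\eta_0$. This gives $\calH(\eta_0,0)=c$, which is the first claim.

Use the orthogonal projection $v\in V$ of $\eta-\eta_0$ as a coordinate near $\eta_0$. Let $\Sigma_V$ be the compression of $\Sigma$ to $V$, write $A=A(\eta_0)|_V$, and define the symmetric map $N$ by
$$\langle Nv,v\rangle=-\langle\II(v,v),\Sigma\eta_0\rangle .$$
With $J=N-\Sigma_V$, we have $\langle\Sigma\eta,\eta\rangle=2c-\langle Jv,v\rangle+O(|v|^3)$ on $\calO$. Hence $J\geq0$ and $N\geq\Sigma_V>0$. Up to an error $O(|v|(|v|+|p|)^2)$, the function $\calH-c$ equals
$$\calH_0(v,p)=\tfrac12\langle\Sigma_VAp,Ap\rangle-\langle Jv,Ap\rangle-\tfrac12\langle Jv,v\rangle ,$$
whose Legendre transform is
$$\calL_0(v,\dot v)=\tfrac12\big|\Sigma_V^{-1/2}(A^{-1}\dot v+Jv)\big|^2+\tfrac12\langle Jv,v\rangle .$$

On $\{\calH=c\}$ we have $|p|\leq C|v|$ for small $v$. Thus $|\nabla b|\leq C|v|$ almost everywhere, and maximizing curves satisfy $|\dot v|\leq C|v|$. Along a sequence $r\to0$, the functions $r^{-2}b(rv)$ therefore converge locally uniformly to some $b_0\leq0$ with $b_0(0)=0$. The rescaled maximizing curves are uniformly Lipschitz on bounded time intervals, so we can pass to the limit in $b=\calS_\tau b$ and obtain
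\begin{equation} \label{eq:DPP}
b_0(v)=\max_{\gamma(0)=v}\left(b_0(\gamma(\tau))-\int_0^\tau\calL_0(\gamma,\dot\gamma)\,dt\right),\qquad\tau>0 .
\end{equation}

We claim that $b_0=-W$, where $W(v)=\inf_{\gamma(0)=v}\int_0^\infty\calL_0(\gamma,\dot\gamma)\,dt$. Concatenating maximizers in \eqref{eq:DPP} and using $b_0\leq0$ gives $b_0\leq-W$. For the converse, we can move from $v$ to its projection on $\ker J$ in unit time at cost at most $C\langle Jv,v\rangle$, and then move slowly to $0$ inside $\ker J$ at arbitrarily small cost. Hence $b_0(v)\geq-C\langle Jv,v\rangle$. Along any curve of finite cost, $\langle J\gamma(\tau),\gamma(\tau)\rangle\to0$ for some sequence $\tau\to\infty$. Now \eqref{eq:DPP} gives $b_0\geq-W$.

Being the infimum of a nonnegative quadratic functional under a linear constraint, $W$ is a quadratic form. So $b_0$ is smooth and satisfies $\calH_0(v,\nabla b_0)=0$. In terms of the linear map $v\mapsto w=v+A\nabla b_0(v)$, this equation reads
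\begin{equation} \label{eq:Riccati}
\langle\Sigma_Vw,w\rangle=\langle Nv,2w-v\rangle .
\end{equation}
If $w=0$, then $\langle Nv,v\rangle=0$ and so $v=0$. The map $v\mapsto w$ is thus invertible. It is determined by $b$, while $N$ is determined by $\Sigma\eta_0$, so \eqref{eq:Riccati} determines $\Sigma_V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Nonpositive}]
Assume that $\calN(x_1,\Sigma_1)=\calN(x_2,\Sigma_2)$. This probability measure is invariant under $s_{x_1}s_{x_2}$. If $x_1\neq x_2$, the powers of this transvection move every compact set off to infinity, which is impossible. We may hence assume that $x_1=x_2=o$. Write $D=\Sigma_1-\Sigma_2$.

By Lemma~\ref{lemma:KAM}, the function
$$c(\xi)=\max_{k\in K}\tfrac12\langle\Sigma_jk\xi,k\xi\rangle$$
is the same for $j=1$ and $j=2$. It is convex and $K$-invariant, and so it is differentiable at all points of almost every orbit. Apply Sard's theorem to the map from the regular vectors in $\ker D$ to the space of regular orbits. It shows that almost every orbit $\calO$ also satisfies
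\begin{equation} \label{eq:Transversal}
\ker D+T_\eta\calO=\fp\qquad\text{for all }\eta\in\calO\cap\ker D .
\end{equation}
Fix a regular orbit with both properties. Let $b$ be a subsequential limit of $b_\ell$, and let $\eta_0$ be a maximum point of $b$. The functions $b_\ell$ depend only on the law, so $b$ is a fixed point for both covariances. By Lemma~\ref{lemma:Riccati}, the inequality $c(\xi)\geq\frac12\langle\Sigma_j\xi,\xi\rangle$ is an equality at $\eta_0$. Therefore $\Sigma_1\eta_0=\nabla c(\eta_0)=\Sigma_2\eta_0$. The second part of the lemma now shows that the quadratic form $D$ vanishes on $T_{\eta_0}\calO$. Since $\eta_0\in\ker D$, equation \eqref{eq:Transversal} gives $D=0$.
\end{proof}

\begin{remark}[Euclidean comparison]
In $\R^d$ the orbits are points and $c(\xi)=\frac12\langle\Sigma\xi,\xi\rangle$, so the leading term of the moments already determines $\Sigma$. On hyperbolic space, $c$ gives only the largest eigenvalue. All the others come from \eqref{eq:Riccati}.
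\end{remark}

\section{General symmetric spaces} \label{sec:Symmetric}
Distributions on compact spaces have no tails, and we need a different method. It uses that the derivative of the law under scaling of $\Sigma$ is given by the generator.

\begin{theorem} \label{th:Symmetric}
Let $M$ be a simply connected symmetric space and let $x\in M$. Then $(x,\Sigma)$ is identifiable for Lebesgue almost every $\Sigma$.
\end{theorem}

By homogeneity, it is equivalent to prove that almost every $\theta\in\Theta$ is identifiable.

\subsection{Moments and their derivatives}
Let $\calF$ be the algebra of functions on $M$ whose $G$-translates span a finite dimensional space. It contains local coordinates at every point, and it is dense in $C(M)$ when $M$ is compact. Let $F(\theta)\in\calF^*$ be integration against $\calN(\theta)$. For a symmetric map $\Sigma$ of $\fp$, put $Q_\Sigma=\frac12\sum\Sigma_{ij}e_ie_j$ in the enveloping algebra of $\fg$, which acts on $\calF^*$. In each finite dimensional representation, $U_t$ solves a linear stochastic equation. Taking expectations gives
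\begin{equation} \label{eq:F}
F(o,\Sigma)=e^{Q_\Sigma}\delta_o .
\end{equation}
Thus $F$ is real analytic on $\Theta$ and entire in $\Sigma$, when evaluated on any element of $\calF$. For a general parameter $\theta'=(x',\Sigma')=\gamma\cdot(o,\Sigma'')$ with $\gamma\in G$, write $Q_{\theta'}=\Ad(\gamma)Q_{\Sigma''}$. Then
\begin{equation} \label{eq:Heat}
F(x',t\Sigma')=e^{tQ_{\theta'}}\delta_{x'},\qquad\text{and so}\qquad Q_{\theta'}F(\theta')\in\im dF_{\theta'} .
\end{equation}
An element of order $k$ in the enveloping algebra maps $\delta_o$ to a distribution of order at most $k$ supported at $o$. Its part of order $k$ is given by the symbol of the element restricted to $\fp^*$.

\begin{lemma} \label{lemma:Tangent}
For almost every $\theta$, the following holds. If $F(\theta')=F(\theta)$, then $dF_\theta$ and $dF_{\theta'}$ are injective and have the same image.
\end{lemma}

\begin{proof}
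At $\Sigma=0$, the derivatives of $F$ in $x$ and in $\Sigma$ are independent distributions of orders one and two. By analyticity, $dF_\theta$ is injective almost everywhere. The analytic set $\{(\theta,\theta'):F(\theta)=F(\theta')\}$ is a countable union of submanifolds. By Sard's theorem, almost every $\theta$ is a regular value of the first projection on each of them. For such $\theta$ we get $\im dF_\theta\subseteq\im dF_{\theta'}$, and the claim follows by counting dimensions.
\end{proof}

\begin{lemma} \label{lemma:Relation}
Let $\calC$ be a linear space of symmetric maps of $\fp$ that contains no nonzero $K$-invariant element. For almost every $\Sigma$, if $D\in\calC$ and $Y$ is symmetric with
\begin{equation} \label{eq:Relation}
Q_De^{Q_\Sigma}\delta_o=\left.\frac{d}{dr}\right|_{r=0}e^{Q_{\Sigma+rY}}\delta_o ,
\end{equation}
then $D=Y=0$.
\end{lemma}

\begin{proof}
The system \eqref{eq:Relation} is linear in $(D,Y)$ and analytic in $\Sigma$. If the lemma fails, it therefore has a solution of norm one for every $\Sigma$. Fix $\Sigma$, write $Q=Q_\Sigma$, and let $(D_t,Y_t)$ be such a solution for $t\Sigma$. Multiplying by $e^{-tQ}$ and expanding gives
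$$Q_{D_t-Y_t}\delta_o-t[Q,Q_{D_t-Y_t/2}]\delta_o+\frac{t^2}2[Q,[Q,Q_{D_t-Y_t/3}]]\delta_o=O(t^3).$$
Let $(D,Y)$ be a subsequential limit as $t\to0$. The first term shows that $D=Y\neq0$.

For $\lambda\in\fg^*$ with restriction $\xi\in\fp^*\cong\fp$, the symbol of $[Q,Q_D]$ is $\pm\lambda([\Sigma\xi,D\xi])$. It vanishes when $\lambda|_\fk=0$. The first two terms above are hence distributions of order at most two. Testing against functions that vanish to order four at $o$, we find that the symbol of $[Q,[Q,Q_D]]$ vanishes on $\fp^*$. This symbol is $\pm\langle\xi,[\Sigma\xi,[\Sigma\xi,D\xi]]\rangle$. We conclude that for every $\Sigma$, there is a nonzero $D\in\calC$ with
$$\langle R(\Sigma\xi,\xi)\Sigma\xi,D\xi\rangle=0\qquad\text{for all }\xi\in\fp .$$
Take $\Sigma=\id+\ve\langle n,\cdot\rangle n$ with $n$ regular, divide by $\ve\langle n,\xi\rangle$, and let $\ve\to0$. We obtain a nonzero $D\in\calC$ with $\langle R(n,\xi)\xi,D\xi\rangle=0$ for all $\xi$.

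This says that $\langle D\xi,\xi\rangle$ is constant along the vector field $R(n,\xi)\xi=A(\xi)^2n'$, where $n'$ is $n$ with the signs of its noncompact components reversed. On a regular orbit, this vector field is the gradient of the height function $\langle n',\cdot\rangle$ for the metric $\langle A^{-2}\cdot,\cdot\rangle$. The critical points are the points of the orbit in the maximal abelian subspace containing $n'$. By \eqref{eq:II} they are nondegenerate, and only the one in the chamber of $n'$ is a local maximum. The flow lines from a dense subset of the orbit converge to this point, so $\langle D\xi,\xi\rangle$ is constant on the orbit. Hence $D$ is $K$-invariant, a contradiction.
\end{proof}

\begin{lemma} \label{lemma:Stabilizer}
Let $M$ be compact. For almost every $\theta$, each isometry that preserves $\calN(\theta)$ fixes $\theta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the isometry group, and choose an equivariant embedding $\iota$ with components in $\calF$. The map $m$ of Proposition~\ref{prop:Small} is then analytic and equivariant, with values in a representation $V$ of $\Gamma$. For almost every $\theta$, the stabilizer $\Gamma_\theta$ is conjugate to the principal isotropy group $\Gamma_0$ of the action on $\Theta$. By Proposition~\ref{prop:Small}, there is a $\theta_0$ for which $\Gamma_{m(\theta_0)}=\Gamma_0$.

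For a representation $W$ and a point $v\in V$, the values at $v$ of the equivariant polynomial maps $V\to W$ fill the fixed space $W^{\Gamma_v}$. This follows from the Stone--Weierstrass theorem and averaging. So $\dim W^{\Gamma_{m(\theta)}}$ is the rank of a family of vectors that are analytic in $\theta$, and it is at least $\dim W^{\Gamma_0}$ almost everywhere. For almost every $\theta$, the groups $\Gamma_\theta\subseteq\Gamma_{m(\theta)}$ thus have the same fixed vectors in each of the countably many irreducible representations. They are equal by the Peter--Weyl theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Symmetric}}
Let $\theta=(o,\Sigma)$ lie outside the null sets of the lemmas, and let $\theta'=(x',\Sigma')$ have the same law.

Assume first that $M$ is irreducible and compact. By Lemma~\ref{lemma:Stabilizer}, the symmetry $s_{x'}$ fixes $\theta$. Let $j$ be the multiplicity of the eigenvalue $-1$ in its action on $T_oM$. Its action on $T_\theta\Theta\cong\fp\oplus\Sym\fp$ has this eigenvalue with multiplicity $j+j(d-j)$, while on $T_{\theta'}\Theta$ the multiplicity is $d$. Since $F$ is equivariant, Lemma~\ref{lemma:Tangent} shows that these numbers agree, that is, $(j-1)(d-j)=0$.

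If $j=1$, then $s_{x'}$ fixes a totally geodesic hypersurface. An irreducible symmetric space with such a hypersurface has constant curvature \cite{Iwa66}, so $M$ is a sphere. There a geodesic symmetry has only two fixed points, which is a contradiction. Hence $j=d$ and $s_{x'}=s_o$. The transvections at $x'$ form the $(-1)$-eigenspace of $\Ad(s_{x'})$ in $\fg$, so this space is $\fp$. It follows that $Q_{\theta'}=Q_S$ for a positive definite map $S$ of $\fp$.

By \eqref{eq:Heat} and Lemma~\ref{lemma:Tangent}, we have $Q_SF(\theta)\in\im dF_\theta$. This element is even under $s_o$, while derivatives of $F$ in the directions $\fp$ are odd. So \eqref{eq:Relation} holds with $D=S$ and some $Y$. It also holds with $D=Y=\Sigma$. Choose $t>0$ such that $S-t\Sigma$ is traceless. Since $M$ is irreducible, Lemma~\ref{lemma:Relation} applies to the space of traceless maps and gives $S=t\Sigma$. Thus
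$$e^{Q_\Sigma}\delta_o=e^{tQ_\Sigma}\delta_{x'} .$$
If $t>1$, then $\delta_o=e^{(t-1)Q_\Sigma}\delta_{x'}$ would be an anisotropic normal distribution, which is false. The case $t<1$ is symmetric. Hence $t=1$, $x'=o$ and $\theta'=\theta$.

Now let $M$ be arbitrary, and decompose it into its Euclidean and irreducible factors. The marginal of $\calN(o,\Sigma)$ on a factor is the normal distribution whose covariance is the corresponding diagonal block of $\Sigma$. By the case just treated and Theorem~\ref{th:Nonpositive}, for almost every $\Sigma$ we must have $x'=o$, and $D=\Sigma'-\Sigma$ must have zero diagonal blocks. As above, $D$ satisfies \eqref{eq:Relation} for some $Y$. The $K$-invariant maps are block diagonal, so Lemma~\ref{lemma:Relation} applies to the space of maps with zero diagonal blocks and gives $D=0$. \qed

\begin{example}[The sphere $S^2$]
On the unit sphere in $\R^3$, every parameter is identifiable, and from moments of order two. Let $\Sigma$ have eigenvalues $\lambda_1,\lambda_2$ with unit eigenvectors $f_1,f_2$, and write $\Lambda=\lambda_1+\lambda_2$. By \eqref{eq:F}, we have $\E X_1=e^{-\Lambda/2}x$, which gives $x$ and $\Lambda$. The mixed moment $\E\langle X_t,f_1\rangle\langle X_t,f_2\rangle$ vanishes by symmetry, and $m_i(t)=\E\langle X_t,f_i\rangle^2$ solves $\dot m_i=\lambda_i(1-m_1-m_2-m_i)$ with $m_i(0)=0$. Hence
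$$m_1(1)-m_2(1)=(\lambda_1-\lambda_2)\,e^{-\Lambda}\,\frac{\sinh\varrho}{\varrho},\qquad\varrho=\tfrac12\sqrt{\Lambda^2+3(\lambda_1-\lambda_2)^2}.$$
The right side is strictly increasing in $\lambda_1-\lambda_2$. The second moments therefore determine both the eigenvalues and the eigenspaces.
\end{example}

\section{Loss of identifiability on tori} \label{sec:Torus}
We now show that identifiability can be destroyed by an arbitrarily small change of a flat metric. Let $\T^d=\R^d/2\pi\mathbb{Z}^d$, with normalized Lebesgue measure $dy$.

\begin{theorem} \label{th:Torus}
Let $d\geq3$, and let $\lambda_1\geq\dots\geq\lambda_d>0$ be numbers that do \emph{not} satisfy
\begin{equation} \label{eq:Exceptional}
\lambda_2=\dots=\lambda_{d-1}=\frac{2\lambda_1\lambda_d}{\lambda_1+\lambda_d}.
\end{equation}
Let $x,x'\in\T^d$ and $k\in\mathbb{N}$ be arbitrary. For every sufficiently large $T$, there are a $C^\infty$ metric on $\T^d$, at $C^k$-distance $O(e^{-cT})$ from the flat metric for some $c>0$, and a covariance $\Sigma$ at $x$ with eigenvalues $\lambda_1,\dots,\lambda_d$, such that
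$$\calN(x,T\Sigma)=\calN(x',T\id).$$
The same holds with the normalized Riemannian volume in place of $\calN(x',T\id)$.
\end{theorem}

For example, the eigenvalues $2,1,1$ are allowed. By Remark~\ref{re:Flat}, neither conclusion is possible for a scalar $\Sigma$ and $x \neq x'$, or for the flat metric. For the flat metric, however, the two sides differ by only $O(e^{-cT})$. The position has mixed by time $T$ while the frame has not, and we will see that the density of $X_T$ then responds to the metric at order one. This lets us cancel the difference exactly.

\subsection{Dependence on the metric}
For a small symmetric matrix field $h$ on $\T^d$, let $g_h$ be the metric in which the vector fields $E_j=\partial_j+\sum_kh_{jk}\partial_k$ are orthonormal. We identify $(y,q)\in\T^d\times\SO(d)$ with the frame $E(y)q$. For $B\in\mathfrak{so}(d)$, let $Z_B$ be the derivative along $q\mapsto e^{tB}q$. Then
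\begin{equation} \label{eq:Hlocal}
H_i=\sum_jq_{ji}\big(E_j-Z_{\omega_j}\big),\qquad(\omega_j)_{lk}=g_h(\nabla_{E_j}E_k,E_l).
\end{equation}
To first order in $h$, we have $(\omega_j)_{lk}=\partial_lh_{kj}-\partial_kh_{lj}$.

Fix a positive definite matrix $\Sigma$. Let $L_h$ be the generator \eqref{eq:L}, and let $\dot L[h]$ be the derivative of $L_h$ at the flat metric in the direction $h$. Let $p_T(h)$ be the density of $X_T$ with respect to $dy$, when $U_0=(x,1)$. Define the Fourier multiplier $\calM$ by $\widehat{\calM h}(0)=0$ and
\begin{equation} \label{eq:M}
\widehat{\calM h}(\xi)=\int_{\T^d}\dot L[h]\big(e^{-i\langle\xi,\cdot\rangle}w_\xi\big)(y,1)\,dy,\qquad w_\xi(q)=\frac2{\langle q\Sigma q^\dagger\xi,\xi\rangle}.
\end{equation}
The following is proved in Appendix~\ref{sec:Resolvent}.

\begin{proposition} \label{prop:Metric}
For every sufficiently large even integer $s$, there are $\ve,c,C,m>0$ such that for $T\geq1$, the map $p_T$ extends to a smooth map from the $\ve$-ball of the Sobolev space $H^s$ to the functions in $H^s$ with mean one. It has the following properties.
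\begin{enumerate}[\rm (a)]
\item $\|D^2p_T\|\leq CT^m$ on the $\ve$-ball.
\item $\|p_T(0)-1\|+\|Dp_T(0)-\calM\|\leq Ce^{-cT}$.
\item If $h$ in the $\ve$-ball belongs to $H^{s+j}$ and $|\alpha|=j+1$, then the function $\partial^\alpha p_T(h)-Dp_T(h)[\partial^\alpha h]$, which a priori lies in $H^{s-2}$, belongs to $H^s$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{th:Torus}}
Let $\Sigma=\diag\{\lambda_1,\dots,\lambda_d\}$. We first compute \eqref{eq:M} for $h=\hat he^{i\langle\xi,y\rangle}$ with $\hat h\xi=0$. If $\dot H_j$ denotes the variation of $H_j$, then $\dot L=\frac12\sum\Sigma_{jk}(\dot H_jH_k+H_j\dot H_k)$. The terms $H_j\dot H_k$ integrate to zero over the torus. The variation of $E_j$ annihilates $e^{-i\langle\xi,y\rangle}$, and the variation of $\omega_j$ is $ie^{i\langle\xi,y\rangle}B_j$, where $B_j=\xi(\hat he_j)^\dagger-(\hat he_j)\xi^\dagger$. Hence
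$$\widehat{\calM h}(\xi)=-\frac12\sum_{j,k}\Sigma_{jk}\,Z_{B_j}\big(\langle qe_k,\xi\rangle w_\xi\big)\Big|_{q=1}.$$
At $q=1$, we have
$$Z_{B_j}\langle qe_k,\xi\rangle=|\xi|^2\hat h_{jk},\qquad Z_{B_j}\langle q\Sigma q^\dagger\xi,\xi\rangle=2|\xi|^2\langle\hat he_j,\Sigma\xi\rangle .$$
With $n=\xi/|\xi|$ and $\sigma=\langle\Sigma n,n\rangle$, this gives
\begin{equation} \label{eq:Symbol}
\widehat{\calM h}(\xi)=-\frac1\sigma\tr(\Sigma\hat h)+\frac2{\sigma^2}\langle\hat h\Sigma n,\Sigma n\rangle .
\end{equation}
For the covariance $\id$, the right side is $-\tr\hat h$. This is also the variation of the normalized volume density.

Let $p_T'(h)$ be either the density of $\calN(x',T\id)$ or the normalized volume density. In both cases it satisfies Proposition~\ref{prop:Metric}, with multiplier $-\tr\hat h$ when $\hat h \xi = 0$. The difference of the two multipliers is $\tr(\mu(n)\hat h)$, where
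$$\mu(n)=P-\frac1\sigma P\Sigma P+\frac2{\sigma^2}vv^\dagger,\qquad v=P\Sigma n,$$
and $P$ is the orthogonal projection on $n^\perp$.

We claim that $\mu(n)\neq0$ for all unit vectors $n$. Assume that $\mu(n)=0$. Then $\Sigma=\sigma\id$ on the orthogonal complement of $n$ and $v$. If $v=0$, then $\Sigma$ is scalar. Otherwise, on the plane spanned by $n$ and $v$ it has the matrix
$$\begin{pmatrix}\sigma&|v|\\|v|&\sigma+2|v|^2/\sigma\end{pmatrix},$$
whose eigenvalues have harmonic mean $\sigma$. Both cases give \eqref{eq:Exceptional}, so the claim holds.

For a real function $f$ of mean zero, define $h(f)$ to have Fourier coefficients $\hat f(\xi)\mu(n)/\tr\mu(n)^2$. This is a real symmetric matrix field, and $f\mapsto h(f)$ is bounded on every Sobolev space. Fix a large even $s>k+d/2$, and consider
$$\Psi(f)=p_T(h(f))-p_T'(h(f))$$
as a map on a ball in the mean zero subspace of $H^s$. By Proposition~\ref{prop:Metric} and the choice of $h(f)$,
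$$\|\Psi(0)\|+\|D\Psi(0)-\id\|\leq Ce^{-cT},\qquad\|D^2\Psi\|\leq CT^m .$$
For large $T$, the map $f\mapsto f-\Psi(f)$ is therefore a contraction of the ball of radius $2Ce^{-cT}$. Its fixed point $f$ satisfies $\Psi(f)=0$.

It remains to show that $f$ is smooth. The same estimates hold with $s-2$ in place of $s$, so for large $T$ the operator $D\Psi(f)$ is invertible on the mean zero subspaces of both $H^s$ and $H^{s-2}$. Assume that $f\in H^{s+j}$, and let $|\alpha|=j+1$. Since $\partial^\alpha\Psi(f)=0$, Proposition~\ref{prop:Metric}~(c) gives $D\Psi(f)[\partial^\alpha f]\in H^s$. Hence $\partial^\alpha f\in H^s$, and $f\in H^{s+j+1}$. By induction $f$ is smooth, and $g_{h(f)}$ is the required metric. \qed

\section{Estimators} \label{sec:Estimators}
We end with the consequences for estimation from independent samples $y_1,\dots,y_n$.

\subsection{A consistent estimator}
If two parameters have the same law, no estimator is consistent at both. A standard minimum distance construction shows that this is the only obstruction.

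Choose continuous functions $|\psi_j|\leq1$ that separate probability measures on $M$, and put $\|\mu\|^2=\sum_j2^{-j}(\int\psi_j\,d\mu)^2$. Let $\Theta_1\subset\Theta_2\subset\cdots$ be a compact exhaustion of $\Theta$, and let $\mu_n$ be the empirical measure. Define $\hat\theta_n$ as a minimizer of $\|\calN(\cdot)-\mu_n\|$ over the first $\Theta_k$ on which the minimum is at most $n^{-1/3}$, and arbitrarily if there is no such $k$.

\begin{proposition}
If the samples have law $\calN(\theta)$ and $\theta$ is identifiable, then $\hat\theta_n\to\theta$ almost surely. In particular, this holds for every $\theta$ in the setting of Theorem~\ref{th:Nonpositive}, and for almost every $\theta$ in that of Theorem~\ref{th:Symmetric}.
\end{proposition}

\begin{proof}
Let $\theta\in\Theta_k$. By Hoeffding's inequality in Hilbert space, almost surely $\|\calN(\theta)-\mu_n\|\leq n^{-1/3}$ for all large $n$. Then $\hat\theta_n\in\Theta_k$ and $\|\calN(\hat\theta_n)-\calN(\theta)\|\leq2n^{-1/3}$. The law depends continuously on the parameter, so every accumulation point of $\hat\theta_n$ has law $\calN(\theta)$ and thus equals $\theta$.
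\end{proof}

\subsection{The estimator based on most probable paths}
For a curve $\gamma$ starting at $x$, let $w(t)\in T_xM$ be its velocity transported back to $x$. Let $d_\Sigma(x,y)$ be the infimum of $\int|\Sigma^{-1/2}w(t)|\,dt$ over curves from $x$ to $y$. The curves that realize it are the most probable paths. The estimator of \cite{SoSv17} and \cite[Section~2.3]{GrSo21} is defined as the minimizer over $\Theta$ of
$$\calE(x,\Sigma)=\frac1{2n}\sum_{i=1}^nd_\Sigma(x,y_i)^2+\frac12\log\det\Sigma .$$
In $\R^d$, it returns the sample mean and covariance.

\begin{theorem} \label{th:MPP}
\begin{enumerate}[\rm (a)]
\item Let $M$ be complete, and let $x$ be a point at which the sectional curvature is not constant. There is a neighborhood of $x$ such that $\inf\calE=-\infty$ for every sample in this neighborhood.
\item Let $M$ be a simply connected symmetric space that is neither Euclidean nor a round sphere. Then $\inf\calE=-\infty$ for every sample.
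\item On the unit sphere $S^d$, the minimum of $\calE$ is attained for every sample that spans $\R^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The assumption implies that $d\geq3$ and that there are orthonormal vectors $a,b,e\in T_xM$ with $\langle R(a,b)b,e\rangle\neq0$. The bracket $[H_b,[H_a,H_b]]$ projects to $\pm R(a,b)b$, which is transverse to $e^\perp$. By the orbit theorem \cite{Sus73}, the orbit of the vector fields $H_v$, $v\in e^\perp$, projects onto a neighborhood of $x$. Each point of this neighborhood is thus reached by a curve with $w(t)\in e^\perp$. Let $\Sigma$ be the identity on $e^\perp$, with $\Sigma e=\ve e$. As $\ve\to0$, the distances stay bounded and $\log\det\Sigma\to-\infty$.

(b) If the curvature is not constant, the subspace $e^\perp$ above generates $\fg$. By Chow's theorem, the neighborhood in (a) is then all of $M$.

It remains to treat hyperbolic space. We use the hyperboloid model with coordinates $z_0,\dots,z_d$ and $o=(1,0,\dots,0)$, where $e_1,\dots,e_d\in\fp$ generate the boosts. Let $y$ be a sample point with last coordinate $\upsilon$. For $r\geq1$, choose $t$ with $\sinh t\cosh r=\upsilon$. The point
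$$z=\exp(re_1)\exp(te_d)\exp(-re_1)\,o$$
satisfies $z_d=\upsilon$ and $z_0=1+(\cosh t-1)\cosh^2r\leq1+\upsilon^2/2$. The subgroup generated by $e_1,\dots,e_{d-1}$ acts transitively on $\{z_d=\upsilon\}$. Hence $y=\gamma z$ for an element $\gamma$ of this subgroup that stays bounded as $r\to\infty$. We reach $y$ by first going to $\gamma$ with $w\in e_d^\perp$, and then following the three segments above. For $\Sigma=\diag\{1,\dots,1,e^{-2r}\}$, this gives
$$d_\Sigma(o,y)\leq C+2r+|t|e^r\leq C'+2r .$$
Therefore $\calE(o,r^2\Sigma)\leq C''+d\log r-r$, which tends to $-\infty$.

(c) Let $\lambda_1$ and $\lambda_d$ be the largest and smallest eigenvalues of $\Sigma$, and let $e$ be a unit eigenvector for $\lambda_d$. Lift a curve from $x$ to $y$ to a horizontal curve $\gamma(t)\in\SO(d+1)$ starting at the identity. Then $\gamma(t)^{-1}y$ goes from $y$ to $x$, and
$$\left|\frac d{dt}\langle\gamma(t)^{-1}y,e\rangle\right|\leq|\langle w(t),e\rangle| .$$
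Hence $\langle y,e\rangle^2\leq\lambda_d\,d_\Sigma(x,y)^2$. If $\kappa>0$ is the smallest eigenvalue of $\frac1n\sum y_iy_i^\dagger$, we get
$$2\calE\geq\kappa/\lambda_d+(d-1)\log\lambda_d+\log\lambda_1 .$$
So the continuous function $\calE$ has compact sublevel sets.
\end{proof}

\begin{remark}
Theorem~\ref{th:MPP} concerns the global infimum. It does not exclude useful local minimizers, which are what the descent algorithm in \cite{GrSo21} computes. It shows that the eigenvalues of $\Sigma$ must be constrained for the estimator to be defined, even on spaces where the model is identifiable.
\end{remark}

\appendix

\section{Resolvent estimates on the frame bundle} \label{sec:Resolvent}
We prove Proposition~\ref{prop:Metric}. Near the flat metric, $L_h$ is not uniformly hypoelliptic. We therefore use ellipticity along the torus only, and allow a loss of derivatives along the fibers. This loss is harmless, since the density is a fiber integral.

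For integers $a$ and $n$, let $X^{a,n}=H^n(\SO(d);H^a(\T^d))$. We say that an operator \emph{maps $X^a$ to $X^b$} if, for some $n_0$, it is bounded from $X^{a,n}$ to $X^{b,n-n_0}$ for all $n$. Fix an even $a_0>d/2$ and an even $s\geq a_0+8$. Let $h\in H^r$ with $r\geq s$, and assume that $\|h\|_{H^s}$ is small.

Let $\rho$ be the volume density of $g_h$. The operator $L_h$ is symmetric for $\rho\,dy\,dq$, and we take its Friedrichs extension. Its adjoint for $dy\,dq$ is $L_h^\dagger=\rho L_h\rho^{-1}$. By \eqref{eq:Hlocal}, both operators have the form $\mathcal{A}+\mathcal{B}$. Here $\mathcal{A}=\sum a^{jk}\partial_j\partial_k$ is elliptic on $\T^d$, with coefficients that are smooth functions of $q$ and $h(y)$. The operator $\mathcal{B}$ has order one in $y$ and two in $q$, and its coefficients involve at most two derivatives of $h$. Multiplication by $H^{r-2}$ is bounded on $H^b$ for $|b|\leq r-2$. Thus, for $4-r\leq a\leq r$, the operators $L_h$ and $L_h^\dagger$ map $X^a$ to $X^{a-2}$ and depend smoothly on $h$, and $\mathcal{B}$ maps $X^{a-1}$ to $X^{a-2}$.

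\begin{lemma} \label{lemma:Resolvent}
Let $z\neq0$ with $|\arg z|\leq3\pi/4$, and let $a$ be even with $4-r\leq a\leq r$. Then $\calR(z)=(z-L_h^\dagger)^{-1}$ maps $X^{a-2}$ to $X^a$. Its norms are at most $C(|z|+|z|^{-1})^m$, where $C$ and $m$ depend only on $\Sigma$, $n$, $r$ and a bound for $\|h\|_{H^r}$.
\end{lemma}

\begin{proof}
Write $\nabla=(H_1,\dots,H_d)$, so that $L_h=-\frac12\nabla^*\Sigma\nabla$ in $L^2(\rho\,dy\,dq)$. For $\calR_\Sigma=(z-L_h)^{-1}$, the spectral theorem gives
$$|z|\,\|\calR_\Sigma\|+|z|^{1/2}\big(\|\nabla\calR_\Sigma\|+\|\calR_\Sigma\nabla^*\|\big)+\|\nabla\calR_\Sigma\nabla^*\|\leq C .$$
By the resolvent identity, $\Sigma\mapsto\calR_\Sigma$ is smooth in operator norm, and each derivative is $O(1/|z|)$. Conjugating $\calR_\Sigma$ by the right translation by $k\in\SO(d)$ gives $\calR_{k\Sigma k^{-1}}$, which is thus smooth in $k$. It follows that $\calR_\Sigma$ is bounded on $X^{0,n}$ for $n\geq0$, with norm $O(1/|z|)$. The same holds for $\calR(z)=\rho\calR_\Sigma\rho^{-1}$, and by duality both bounds extend to $n<0$.

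Let now $a\geq2$, and let $u$ be either resolvent applied to $f\in X^{a-2}$. Then $u\in X^0$ and
$$(1-\mathcal{A})u=f+(1-z)u+\mathcal{B}u .$$
For $0\leq b\leq r$, the operator $1-\mathcal{A}$ is an isomorphism from $H^b$ to $H^{b-2}$ that depends smoothly on $q$. For $b\leq s$ this follows by perturbation from constant coefficients, and for larger $b$ from elliptic regularity. So $u\in X^{b-1}$ implies $u\in X^b$ for $1 \leq b\leq a$, with a constant that is polynomial in $|z|$. This proves the claim for $a\geq2$, for both resolvents. The case $a\leq0$ follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Metric}]
The point mass $\delta$ at $(x,1)$ lies in $X^{-a_0,-n}$ for large $n$. Let $\Gamma$ be the contour $1/T+\{|\arg z|=3\pi/4\}$, oriented upwards. For any $k$ with $2k\geq s+a_0$, the law of $U_T$ is
\begin{equation} \label{eq:Contour}
e^{TL_h^\dagger}\delta=\frac{(k-1)!}{2\pi i\,T^{k-1}}\int_\Gamma e^{zT}\calR(z)^k\delta\,dz ,
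\end{equation}
and $p_T(h)$ is its integral over $q$. When $h$ is not smooth, we take this as the definition. By Lemma~\ref{lemma:Resolvent}, we have $p_T(h)\in H^s$, and the mean is one because $L_h1=0$.

By the resolvent identity, each derivative of $\calR(z)^k$ with respect to $h$ is obtained by repeatedly replacing a factor $\calR$ with $\calR L'\calR$, where $L'$ is a derivative of $L_h^\dagger$. Such a product again maps $X^{a-2}$ to $X^a$, with a bound that is polynomial in $|z|+|z|^{-1}$. This proves smoothness and (a).

For (b), note that $L_0$ is multiplication by $-\frac12\langle q\Sigma q^\dagger\xi,\xi\rangle$ on the Fourier mode $\xi$. Hence $\calR(z)=z^{-1}\Pi+\calR'(z)$ at $h=0$, where $\Pi$ is the average over $\T^d$ and $\calR'$ is holomorphic outside $(-\infty,-2c]$ for some $c>0$. Move the contour to $-c+\{|\arg z|=3\pi/4\}$. The bounds of Lemma~\ref{lemma:Resolvent} hold there by inspection, so the new integrals for $p_T(0)$ and $Dp_T(0)$ are $O(e^{-cT})$.

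The residue at $z=0$ in \eqref{eq:Contour} is $\Pi\delta$, whose fiber integral is $1$. For the derivative, integration by parts in $z$ shows that the residue is that of $e^{zT}\calR\dot L^\dagger\calR\delta$, namely
$$T\,\Pi\dot L^\dagger\Pi\delta+\Pi\dot L^\dagger\calR'(0)\delta+\calR'(0)\dot L^\dagger\Pi\delta .$$
The first two terms are constant in $y$, and they can be dropped because $Dp_T(0)[h]$ has mean zero. Pairing the third with $e^{-i\langle\xi,y\rangle}$ gives \eqref{eq:M}.

For (c), take $r=s+j$. Apply $\partial^\alpha$ to \eqref{eq:Contour}, and commute it through the resolvents by means of $[\partial_l,\calR]=\calR[\partial_l,L_h^\dagger]\calR$. The terms in which all the derivatives fall on a single occurrence of $h$ sum to $Dp_T(h)[\partial^\alpha h]$. Each remaining term is a product of resolvents and derivatives of $L_h^\dagger$ in directions $\partial^\beta h$, applied to some $\partial^{\beta_0}\delta$. Here $|\beta|\leq j$ and $|\beta|+|\beta_0|\leq j+1$. Such a derivative of $L_h^\dagger$ maps $X^a$ to $X^{a-2}$ for $4-r+|\beta|\leq a\leq s$. By our choice of $s$, this range contains $-a_0-|\beta_0|-1$. Each of these factors is accompanied by an additional resolvent. For large $k$, all the remaining terms therefore lie in $X^s$, and their fiber integrals lie in $H^s$.
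\end{proof}

\end{document}
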